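# Common level structures of cyclic covers of the projective line

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a sextic $f$, the 3-torsion of the Jacobian of $y^2=f(x)$ and the 2-torsion of the Jacobian of $y^3=f(x)$ define the same cover of the moduli space of six points. We determine the intersection of the full torsion fields of any two totally ramified cyclic covers of coprime degrees with the same $n\ge5$ generic branch points. For odd degree we find the exact Galois group of the full torsion field, including the primes that divide the degree. We also classify all isomorphisms between the level covers attached to eigenspaces of torsion of prime order.

## 1. Introduction

### Previous results

Let $G=\mathrm{PSp}_4(3)\cong \mathrm{SU}_4(2)$ be the simple group of order 25920. The curves $y^2=f(x)$ with level 3 structure and the curves $y^3=f(x)$ with level 2 structure, $\deg f=6$, define two $G$-covers of the moduli space of six points. Hunt and Weintraub [HW] and van Geemen [vG] showed that these covers are isomorphic. Elkies [E] proved this over every field of characteristic $\ne2,3$ containing $\mu_3$, and explained it by a Mordell–Weil lattice.

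This leaves open whether the two curves share more at higher level, and whether other covers give other identifications. Both questions concern the monodromy of several curves at all primes at once. For one cyclic cover of degree $d$, the best general results I know are these.

- A'Campo [A] found the integral monodromy group for $d=2$.
- Völklein [Vö] determined the monodromy of a single eigenspace modulo $\ell$. Nesterov [N] treats the case of distinct odd primes $d,\ell$ and many branch points.
- Achter and Pries [AP] found the $\ell$-adic monodromy for $d=2,3$ and $\ell\nmid 2d$.
- Venkataramana [Ve] proved that the monodromy group is arithmetic if there are at least $2d+1$ finite branch points, all totally ramified. This does not determine its index. Kim [Ki] deduced big monodromy for $y^d=f(x)$ at all but finitely many $\ell$.
- Garnek [Ga] determined the $\ell$-adic image for $y^\ell=f(x)$ up to the determinant, under conditions on $f$.

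### New results

Fix $n\ge5$ and an algebraically closed field $k$ of characteristic $p\ge0$. If $p>0$, all degrees and levels are assumed prime to $p$. Put $K=k(z_1,\dots,z_{n-1})$ and $z_n=\infty$. A *totally ramified cover* of degree $d\ge2$ is a smooth projective curve
$$C:\ y^d=\prod_{i<n}(x-z_i)^{a_i},\qquad a_n:=-\sum_{i<n}a_i,\qquad \gcd(a_i,d)=1\ \text{ for all } i\le n .$$
Let $K_C$ be the field generated over $K$ by the torsion points of all levels on the Jacobian $J(C)$.

For $n=6$, let $\mathcal E/K$ be the $G$-extension of [E]. It is cut out by the action modulo scalars on the 3-torsion for $y^2=\prod(x-z_i)$, or equally on the 2-torsion for $y^3=\prod(x-z_i)$.

**Theorem A.** *Let $C_1,\dots,C_r$ be totally ramified covers of pairwise coprime degrees $d_1,\dots,d_r$. The fields $K_{C_1},\dots,K_{C_r}$ are linearly disjoint over $K$, except in the following case:*

$(*)$ *$n=6$ and, after renumbering, $2\mid d_1$, $3\mid d_2$, and the exponents of $C_2$ are all congruent modulo 3.*

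*In case $(*)$ we have $K_{C_1}\cap K_{C_2}=\mathcal E$, and $K_{C_1}K_{C_2},K_{C_3},\dots,K_{C_r}$ are linearly disjoint.*

**Corollary 1.** *Let $d,e\ge2$ be coprime divisors of $n$. Consider the connected covers of $M_{0,n}/S_n$ given by level $M$ structures on $y^d=f(x)$ and level $M'$ structures on $y^e=f(x)$, where $\deg f=n$.*

1. *If $n=6$ and $6$ divides $M$ and $M'$, their largest common subcover is the $(S_6\times G)$-cover obtained from Elkies's cover by ordering the six points.*
2. *If $n>6$, every common subcover is a quotient of $M_{0,n}$.*

Let $\tau$ generate the deck group of $C$, and put $R=\mathbb Z[\tau]/(1+\tau+\dots+\tau^{d-1})$. The Tate module $T=\prod_{\ell\ne p}T_\ell J(C)$ is free of rank $n-2$ over $\prod_{\ell\neq p} R\otimes\mathbb Z_\ell$. Determinants are taken over this ring.

**Theorem B.** *For every totally ramified cover of odd degree,*
$$\mathrm{Gal}(K_C/K)=\{g\in \mathrm{Sp}(T):\ g\tau=\tau g,\ \ g\equiv1 \bmod (\tau-1),\ \ \det g\in\langle\tau\rangle\}.$$

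No prime is excluded, and $n$ need not be large compared with $d$. For large $n$ we obtain the analogue of A'Campo's theorem.

**Corollary 2.** *If $k=\mathbb C$, $d$ is odd and $n\ge2d+2$, the monodromy group of the pure braid group is the subgroup of $\mathrm{Sp}(H_1(C,\mathbb Z))$ defined by the same three conditions.*

The last theorem needs neither coprimality nor total ramification. A *datum* in characteristic $\ell$ is a tuple $\mathbf t=(t_1,\dots,t_n)$ in $\overline{\mathbb F}_\ell^{\,*}\setminus\{1\}$ with product 1. It defines a cyclic cover with group $\langle t_1,\dots,t_n\rangle$, and an eigenspace $V_{\mathbf t}$ in $J[\ell]\otimes\overline{\mathbb F}_\ell$. The projective monodromy of $V_{\mathbf t}$ defines a connected Galois cover $X_{\mathbf t}\to M_{0,n}$.

Two data are *equivalent* if they have the same $\ell$ and $\mathbf t'=\mathbf t^{\pm\ell^j}$ for some $j$. A tuple is *sextic* if, for a root $\zeta$ of $X^2-X+1$, it is $(\zeta,\zeta,\zeta,\zeta,\zeta,\zeta)$ or a permutation of $(\zeta,\zeta,\zeta,\zeta,\zeta^2)$. The two covers in [E] come from the six-point sextic data with $\ell=3$ and $\ell=2$.

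**Theorem C.** *The covers $X_{\mathbf t}$ and $X_{\mathbf t'}$ are isomorphic if and only if the data are equivalent, or both are sextic (with $\zeta^2$ in the same position when $n=5$).*

Proposition 3 below is essentially Völklein's theorem and is not claimed as new. We prove it in the form needed, and Theorem C follows quickly. The main new work is in §§4–5. The plan of lifting and then applying Goursat's lemma is Serre's [Se]. Filtrations by powers of $\tau-1$ are used in [Sal] and [Ga]. I do not determine the exact Galois group for even $d>2$, and Theorem A does not require it.

## 2. The monodromy representation

### Reduction to $k=\mathbb C$

The space of $n-1$ distinct points of $\mathbb A^1$ is $\mathbb A^1\times\mathbb G_m\times M_{0,n}$. It is the complement of a relative normal crossing divisor in a smooth proper $\mathbb Z$-scheme. Finitely many torsion subgroups of our Jacobians define a finite étale cover of it over $\mathbb Z[\mu_M,1/M]$, where $M$ is the product of the degrees and levels. This cover is tame along the boundary, whose generic points have characteristic 0. By the specialization theorem [SGA1, Exp. XIII], its geometric monodromy group is the same in every fibre.

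So we take $k=\mathbb C$. The results in characteristic $p$ follow by discarding the $p$-adic Tate modules. All Galois groups are now closures of images of the pure braid group $P$ on $n-1$ strands. Put $m=n-2\ge3$.

### The Gassner representation

We recall the standard description (see [Ve]). Let $t_1,\dots,t_n$ be units with product 1 in a commutative ring $B$, and write $t_I=\prod_{i\in I}t_i$. Let $x_1,\dots,x_{n-1}$ be standard loops around the $z_i$, and let $t$ be the character with $t(x_i)=t_i$.

Define $[w]\in B^{n-1}=\bigoplus B\xi_i$ by $[x_i]=\xi_i$ and $[ww']=[w]+t(w)[w']$. The action of $P$ on loops induces a linear action on $B^{n-1}$. It preserves the functional $\partial$ given by $\partial\xi_i=t_i-1$.

For $I\subset\{1,\dots,n-1\}$, let $T_I$ be a Dehn twist about a curve enclosing exactly the $z_i$ with $i\in I$. Suitable twists $T_{ij}$ generate $P$. Given the curve, we may choose and order the loops so that those in $I$ are consecutive, with product $w_I$, and $T_I$ conjugates them by $w_I$ and fixes the others. Then
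$$T_Iv=v+(t_I-1)v_I-\partial(v_I)[w_I],\tag{1}$$
where $v_I$ is the part of $v$ supported on $I$.

Suppose all the $t_i-1$ are units. Then $V=\ker\partial$ is free of rank $m$. Its vectors supported on a nonempty $I$ form a summand $V_I$ of rank $|I|-1$. Formula (1) gives:

- **(T1)** $T_I$ acts as $t_I$ on $V_I$ and trivially on $V/V_I$.
- **(T2)** If $B$ is local and $t_I=1$, then $T_I=1+N$ on $V$, where $N^2=0$ and $N$ has rank one over the residue field.

For a datum, $V$ is $V_{\mathbf t}$. It is the homology of a rank one local system on the $n$-punctured sphere. Its projective monodromy therefore does not depend on which point is at infinity. Let $\Delta_{\mathbf t}$ and $Q_{\mathbf t}$ be the linear and projective images of $P$.

**Lemma 1.** *The representation $V_{\mathbf t}$ is irreducible (also for $n=4$), with dual $V_{\mathbf t^{-1}}$. For $n\ge5$, if $V_{\mathbf t}$ and $V_{\mathbf t'}$ are projectively isomorphic over $\overline{\mathbb F}_\ell$, then $\mathbf t=\mathbf t'$.*

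*Proof.* The full twist acts as $t_n^{-1}\neq1$. So some $T_{ij}$ acts nontrivially on any given nonzero invariant subspace. Choose the loops so that this twist is $T_{12}$, and let $e_i$ span $V_{\{i,i+1\}}$. By (1), $T_{i,i+1}-1$ has image $\langle e_i\rangle$ and is nonzero on $e_{i\pm1}$. The subspace therefore contains $e_1$, and then the whole basis $e_1,\dots,e_m$. The duality is Poincaré duality.

Suppose $V_{\mathbf t'}\cong\chi\otimes V_{\mathbf t}$. On both spaces $T_{ij}$ has eigenvalue 1 with multiplicity at least $m-1>m/2$, so $\chi=1$. By (T1), $t_I=t'_I$ for $|I|=2,3$. Hence $\mathbf t=\mathbf t'$. ∎

### The homology of a totally ramified cover

Take $t_i=\tau^{a_i}$. The punctured curve has homology $\ker\partial\subset\mathbb Z[\mathbb Z/d]^{n-1}$. Filling in the punctures kills the classes $[x_i^d]=(1+\tau+\dots+\tau^{d-1})\xi_i$. Hence
$$H:=H_1(C,\mathbb Z)=\Big\{\sum c_i\xi_i\in R^{n-1}:\ \sum c_iu_i=0\Big\},\qquad u_i=\frac{\tau^{a_i}-1}{\tau-1}\in R^*.$$
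So $H$ is a free summand of $R^{n-1}$ of rank $m$, and it equals $V$ wherever $\tau-1$ is invertible. By (1) and (T1),
$$T_{ij}\equiv1\bmod(\tau-1),\qquad \det T_{ij}=\tau^{a_i+a_j}.\tag{2}$$

## 3. Monodromy modulo $\ell$

**Lemma 2.** *The kernel of $P\to Q_{\mathbf t}$ is the same for all six-point sextic data, and $Q_{\mathbf t}\cong G$. It is also the same for all five-point sextic data with $\zeta^2$ in a given position, and then $Q_{\mathbf t}$ is solvable of order 216.*

*Proof.* We may assume $t_1=\dots=t_{n-1}=\zeta$. Over any ring containing a root $\zeta$ of $X^2-X+1$, the representation extends to the Burau representation of the braid group $B_{n-1}$, in which $(\sigma_i-1)(\sigma_i+\zeta)=0$. Thus $\sigma_i^3=1$, and $P$ and $B_{n-1}$ have the same image.

By Coxeter [C], imposing $\sigma_i^3=1$ on $B_3$, $B_4$, $B_5$ gives the complex reflection groups
$$G_4=\mathrm{SL}_2(3),\qquad G_{25}=3^{1+2}\rtimes \mathrm{SL}_2(3),\qquad G_{32}=\mathbb Z/3\times \mathrm{Sp}_4(3).$$
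The centre acts on $V_{\mathbf t}$ by scalars. For $n=6$, $Q_{\mathbf t}$ is therefore a nontrivial quotient of $G_{32}/Z(G_{32})=G$, and so equals it.

For $n=5$, $Q_{\mathbf t}$ is a quotient of $G_{25}/Z(G_{25})=\mathbb F_3^2\rtimes \mathrm{SL}_2(3)$. The unique minimal normal subgroup $\mathbb F_3^2$ is the kernel of the map to $G_4$ sending $\sigma_3$ to $\sigma_1$. It contains $\sigma_1\sigma_3^{-1}$, which is not scalar on $V_{\mathbf t}$. So $Q_{\mathbf t}$ is the whole group. ∎

Let $E=\mathbb F_\ell(t_1,\dots,t_n)$, and define
$$S_{\mathbf t}=\begin{cases}\mathrm{Sp}_m(\ell)&\text{if all }t_i=-1,\\ \mathrm{SU}_m(q)&\text{if }|E|=q^2\text{ and }t_i^q=t_i^{-1}\text{ for all }i,\\ \mathrm{SL}_m(E)&\text{otherwise.}\end{cases}$$
In the first two cases the invariant form comes from Poincaré duality. In every case $\Delta_{\mathbf t}\cap \mathrm{SL}_m\subset S_{\mathbf t}$. The group $S_{\mathbf t}$ is quasisimple unless it is $\mathrm{SU}_3(2)$. That happens exactly for the five-point sextic data with $\ell=2$.

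We use two classification theorems.

**(S)** (Algebraic Lauricella functions; [Sas], [CW].) Let $n\ge5$ and $\mu_1,\dots,\mu_n\in\mathbb Q\cap(0,1)$. Suppose the sum of fractional parts $\sum_j\{s\mu_j\}$ is $1$ or $n-1$ for every $s$ prime to the common denominator. Then $(e^{2\pi i\mu_j})_j$ is sextic.

**(K)** ([W], [ZS], [Ka].) A finite irreducible subgroup of $\mathrm{SL}_m(\overline{\mathbb F}_\ell)$, $m\ge3$, generated by transvections is conjugate to $\mathrm{SL}_m(q)$, $\mathrm{SU}_m(q)$ or $\mathrm{Sp}_m(q)$, unless $\ell=2$ and it is one of the following:

- (a) an orthogonal or symmetric group, preserving a nondegenerate bilinear form;
- (b) a monomial group $G(a,a,m)=(\mathbb Z/a)^{m-1}\rtimes S_m$, with $a>1$ odd;
- (c) $3.A_6\subset \mathrm{SL}_3(4)$ or $3.\mathrm{PSU}_4(3).2\subset \mathrm{SL}_6(4)$.

**Proposition 3** (cf. [Vö]). *We have $\Delta_{\mathbf t}\supset S_{\mathbf t}$, unless $\mathbf t$ is sextic and $\ell\ge5$.*

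*Proof.* For sextic data with $\ell\le3$, compare Lemma 2 with the orders of $\mathrm{PSp}_4(3)$, $\mathrm{PGU}_4(2)$ and $\mathrm{PGU}_3(2)$. The full twist supplies the scalars. Assume from now on that $\mathbf t$ is not sextic.

*Step 1: $\Delta_{\mathbf t}$ contains a transvection.* Suppose it does not. By (T2), $t_I\ne1$ for every nonempty proper $I\subset\{1,\dots,n\}$.

Partition the indices into nonempty sets $I_1,\dots,I_4$ with $n\in I_4$, and order the loops accordingly. Then
$$V=V_{I_1}\oplus V_{I_2}\oplus V_{I_3}\oplus W\oplus V'.$$
Here $W=V\cap\langle[w_{I_1}],[w_{I_2}],[w_{I_3}]\rangle$, and $V'$ is the fixed space of $T_{I_1\cup I_2\cup I_3}$. The twists $T_{I_1\cup I_2}$ and $T_{I_2\cup I_3}$ act by scalars on every summand except the plane $W$. On $W$ they act irreducibly, as $T_{12}$ and $T_{23}$ do for the four-point datum $(t_{I_1},\dots,t_{I_4})$. Their product has eigenvalues $t_{I_2}$ and $t_{I_4}^{-1}$ on $W$.

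An element of order $\ell$ in the group generated by these two twists would be a transvection of $V$. So this group has order prime to $\ell$, and its action on $W$ lifts to characteristic 0.

Choose any complex embedding of the Teichmüller lifts of the $t_j$, and write them as $e^{2\pi i\mu_j}$ with $0<\mu_j<1$. An irreducible pair in $\mathrm{GL}_2$ is determined by the characteristic polynomials of its two members and of their product. The lift is therefore the complex Gassner pair. Since it generates a finite irreducible group, its invariant Hermitian form is definite. By [DM, §2] the signature is $(b-1,3-b)$, where $b=\sum_{h=1}^4\{\sum_{j\in I_h}\mu_j\}$. Thus $b\ne2$ for every partition.

Suppose $2\le\sum\mu_j\le n-2$. Replacing each $\mu_j$ by $1-\mu_j$ if necessary, assume $\sum\mu_j\le n/2$. The two smallest $\mu_j$ then have sum less than 1, since the sum is not an integer. Merging them gives $n-1$ numbers with sum between $2$ and $n-3$. Repeating this, we reach a partition with $b=2$, which is impossible.

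So $\sum\mu_j\in\{1,n-1\}$ for every embedding. By (S), $\mathbf t$ is sextic, a contradiction.

*Step 2: the normal subgroup $\Theta$ generated by the transvections is irreducible.* By Clifford's theorem, $V$ is a sum of conjugate irreducible $\Theta$-modules. A transvection acts nontrivially on exactly one summand. So the summands are pairwise nonisomorphic and have dimension at least 2. Each $T_{ij}$ fixes a nonzero vector in each summand, and hence preserves the summand. By Lemma 1 there is only one.

*Step 3: $\Theta$ is not of type (a), (b) or (c).* Let $\alpha$ be a power of Frobenius, possibly composed with duality. It acts on representations and on data. By Step 2, Schur's lemma and Lemma 1,
$$\alpha\text{ fixes the isomorphism class of }V|_\Theta\iff\alpha\text{ fixes }\mathbf t.\tag{3}$$

Let $\ell=2$. Then $\mathbf t\ne\mathbf t^{-1}$, so (3) excludes (a). Colour $\overline{\mathbb F}_2^{\,*}\setminus\{1\}$ with two colours so that inverse elements have different colours. Three of the $t_i$ have the same colour. Since $S_{\mathbf t}$ is perfect, the proposition depends only on the projective representation, so we may assume these are $t_1,t_2,t_3$. Then $T_{12}$ and $T_{23}$ are noncommuting pseudoreflections of odd order.

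In case (b) with $a=m=3$, (3) gives $t_i\in\mathbb F_4$, so $\mathbf t$ would be sextic. For other $(a,m)$, the diagonal subgroup is the unique maximal abelian normal subgroup of $\Theta$. So $\Delta_{\mathbf t}$ is monomial. But monomial pseudoreflections of odd order are diagonal, and therefore commute.

In case (c), the outer automorphism group of $A_6$ or $\mathrm{PSU}_4(3)$ is a 2-group. So $T_{12}=\lambda g$ with $\lambda$ scalar and $g\in\Theta\subset \mathrm{SL}_m(4)$. The eigenvalue $\lambda^{-1}$ of $g$ has multiplicity $m-1$, so $\lambda\in\mathbb F_4$. As $3\mid m$, we get $t_1t_2=\det T_{12}=1$, a contradiction.

*Step 4.* By (K), $\Theta$ is $\mathrm{SL}_m(q)$, $\mathrm{SU}_m(q)$ or $\mathrm{Sp}_m(q)$. The type and $q$ are determined by the set of $\alpha$ fixing the natural module. So (3) gives $\Theta=S_{\mathbf t}$. ∎

In particular, unless $\mathbf t$ is a five-point sextic datum, the derived group $Q'_{\mathbf t}$ is nonabelian simple. Its centralizer in $\mathrm{PGL}_m$ is trivial, because it is perfect and irreducible.

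**Proof of Theorem C.** The stated conditions are sufficient by Lemmas 1 and 2. Conversely, suppose $P\to Q_{\mathbf t}$ and $P\to Q_{\mathbf t'}$ have the same kernel.

If the groups are solvable, both data are five-point sextic. A twist about two points has projective order 2 if one of them carries $\zeta^2$, and order 3 otherwise. So the positions of $\zeta^2$ agree.

Otherwise, use Lemma 2 to replace any sextic datum with $\ell\ge5$ by one with $\ell=2$. Then $Q'_{\mathbf t}\cong Q'_{\mathbf t'}$ are the projective images of $S_{\mathbf t}$ and $S_{\mathbf t'}$. For fixed $m\ge3$, the only isomorphism between such groups with different type or field is $\mathrm{PSp}_4(3)\cong \mathrm{PSU}_4(2)$ [KL, §2.9].

In that case one datum is $(-1,\dots,-1)$ with $\ell=3$, so every $T_{ij}$ has projective order 3. The other datum has entries in $\mathbb F_4$. By (T2), no two of its first five entries are inverse. So it is constant, hence sextic.

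In the remaining case the types and fields agree. The automorphisms of these simple groups are generated by linear automorphisms, field automorphisms and duality [KL, §2.1]. After replacing $\mathbf t'$ by an equivalent datum, the isomorphism $Q'_{\mathbf t}\to Q'_{\mathbf t'}$ is induced by a linear map. Since the centralizers are trivial, this map intertwines the projective representations of $P$. Lemma 1 gives $\mathbf t=\mathbf t'$. ∎

## 4. Local monodromy

Let $C$ be a totally ramified cover of degree $d$. Let $\Gamma_C$ be the closure of the image of $P$ in $\mathrm{Sp}(H\otimes\widehat{\mathbb Z})$.

The ring $R$ has the involution $\bar\tau=\tau^{-1}$. A *place* is a set $v=\{\mathfrak m,\bar{\mathfrak m}\}$ of maximal ideals of $R$. We write $\ell$ for its residue characteristic, $R_v$ and $H_v$ for the completions, and $\Gamma_v$ for the image of $\Gamma_C$ on $H_v$. Then $\Gamma_C\subset\prod_v\Gamma_v$. The group $\Gamma_v$ acts faithfully on $H_{\mathfrak m}$, because $H_{\bar{\mathfrak m}}$ is its dual. Let $\ell^e$ be the exact power of $\ell$ dividing $d$.

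Call $v$ *principal* if $\tau\equiv1\bmod\mathfrak m$. There is one principal place for each $\ell\mid d$, and there $\Gamma_v$ is pro-$\ell$ by (2).

Any other place has a datum $\mathbf t=(\tau^{a_i}\bmod\mathfrak m)_i$, with $E=R/\mathfrak m$. In this case
$$R_{\mathfrak m}=W(E)[s]/(s^{\ell^e}-1),\qquad \tau=\theta s,$$
where $W(E)$ is the ring of Witt vectors and $\theta\ne1$ is a root of unity of order prime to $\ell$. Call such a place *regular* if $\ell\nmid d$ or $d$ is odd.

Put $\varpi=\tau-\tau^{-1}$. The intersection pairing gives a skew-Hermitian form $\sum_j\langle x,\tau^jy\rangle\tau^j$ on $H$. It is a perfect pairing with values in the augmentation ideal of $\mathbb Z[\mathbb Z/d]$, which is a free $R$-module of rank one. Where $\varpi$ generates this module, we write the form as $\varpi h$, with $h$ a perfect Hermitian form. This is possible at all places if $d$ is odd, and at all places with $\tau\not\equiv\pm1$ for any $d$.

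At a regular place we define a smooth group scheme $\mathbf G$ over a complete local ring $(A,\mathfrak n)$ with residue field $\kappa$.

- If $\tau\not\equiv-1$, then $R_v$ is étale quadratic over its fixed ring $A=\mathbb Z_\ell[\tau+\tau^{-1}]$. Put $\mathbf G=\mathrm{SU}(H_v,h)$.
- If $\tau\equiv-1$, then $R_v=A=\mathbb Z_\ell$ with $\ell$ odd. Put $\mathbf G=\mathrm{Sp}(H_v)$.

In both cases $\mathbf G(A)$ is the group of $R_v$-linear symplectic maps of determinant 1, and $\mathbf G(\kappa)=S_{\mathbf t}$. Write $\mathbf G(\mathfrak n^r)$ for the congruence subgroups.

**Proposition 4.** *At a regular place, $\Gamma_v\supset\mathbf G(A)$. Moreover $\mathbf G(\mathfrak n)$ is the closure of $[\mathbf G(A),\mathbf G(\mathfrak n)]$. In particular, $\mathbf G(A)$ is topologically perfect unless $S_{\mathbf t}=\mathrm{SU}_3(2)$.*

*Proof.* Let $S=S_{\mathbf t}$, let $\mathfrak g$ be its Lie algebra over $\kappa$, and let $\mathfrak z$ be the scalars in $\mathfrak g$. We have $[\mathfrak g,\mathfrak g]=\mathfrak g$, since $m\ge3$ and $\ell$ is odd in the symplectic case.

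The quotient $\mathfrak g/\mathfrak z$ is an irreducible module for the algebraic group, with restricted highest weight. By Steinberg's theorems [St], it is absolutely irreducible for $S$, and its $[\kappa:\mathbb F_\ell]$ Frobenius twists are pairwise nonisomorphic. So it is a simple $\mathbb F_\ell[S]$-module with endomorphism field $\kappa$.

We also have:

**(L)** *A matrix $Z$ that is $S$-invariant modulo scalars is scalar.*

Indeed, if $1+N\in S$ is a transvection, then $[N,Z]$ is a scalar multiple of $1+N$. It has rank at most $2<m$, so it is zero. The transvections of $S$ generate an absolutely irreducible group, which proves (L).

The dual of $\mathfrak{sl}_m$ is $\mathfrak{gl}_m$ modulo scalars, and $\mathfrak{sp}_m$ is self-dual. So (L) shows that $\mathfrak g$ has no nonzero quotient with trivial $S$-action. It follows that $\mathfrak z$ is the unique maximal $\mathbb F_\ell[S]$-submodule of $\mathfrak g$. The assertion about $\mathbf G(\mathfrak n)$ also follows, because
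$$\mathbf G(\mathfrak n^r)/\mathbf G(\mathfrak n^{r+1})=\mathfrak g\otimes_\kappa\mathfrak n^r/\mathfrak n^{r+1}.$$

Put $D=\Gamma_v\cap\mathbf G(A)$. It maps onto $S$ by Proposition 3. If $S$ is perfect, this follows by taking commutators. If $S=\mathrm{SU}_3(2)$, then $\ell\nmid d$, so the possible determinants inject into $E^*$.

Let $L$ be the image of $D\cap\mathbf G(\mathfrak n)$ in $\mathfrak g\otimes\mathfrak n/\mathfrak n^2$. If $L$ is everything, commutators fill every higher layer, and $D=\mathbf G(A)$.

Suppose instead that $L$ lies in a maximal submodule. By the description of the submodules of $\mathfrak g$, there is a nonzero $\kappa$-linear map $\lambda:\mathfrak n/\mathfrak n^2\to\kappa$ with $(1\otimes\lambda)L\subset\mathfrak z$. This map defines a quotient of $A$ of length two. By base change we get a quotient $R'$ of $R_{\mathfrak m}$ of length two, with maximal ideal $(\epsilon)$.

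Every element of $D$ that is trivial modulo $\mathfrak m$ is scalar over $R'$. If $\gamma\in\Gamma_v$ has image $1+\epsilon Z$, its commutators with $D$ are such elements. By (L), $Z$ is scalar. Thus:
$$\text{every }\gamma\in\Gamma_v\text{ with }\gamma\equiv1\bmod\mathfrak m\text{ is scalar in }\mathrm{GL}_m(R').\tag{4}$$
We contradict (4) in three cases.

*Case 1: $\ell=0$ in $R'$.* Then $e\ge1$, so $d$ is odd. We may write $R'=E[\epsilon]$ and $\tau=\theta(1+\epsilon)$. Let $o$ be the order of $\theta$.

Both $o$ and $\ell$ are odd. Colour the nonzero residues modulo each of them with two colours, so that opposite residues have different colours. Since $n\ge5$, two exponents $a_i,a_j$ receive the same pair of colours. Then $a_i+a_j$ is nonzero both modulo $o$ and modulo $\ell$.

Let $I$ be whichever of $\{i,j\}$ and its complement omits $n$. By (T1), $T_I$ is diagonalizable, and both eigenvalues $\tau^{\pm(a_i+a_j)}$ and $1$ occur. So $T_I^{\,o}$ has the distinct eigenvalues $1\pm o(a_i+a_j)\epsilon$ and $1$. This contradicts (4).

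*Case 2: $\ell\ne0$ in $R'$ and $|\kappa|\le3$.* Here $\theta+\theta^{-1}$ reduces into $\mathbb F_\ell$. So either $\ell=2$ and $\theta$ has order 3, or $\ell=3$ and $\theta$ has order 2 or 4. In both cases regularity forces $\ell\nmid d$. Hence $\tau=\theta$ in $R_{\mathfrak m}$.

The elements $t_1,\dots,t_4$ lie in a group of order at most 4, so a nonempty subproduct $t_I$ equals 1. By (T2), $T_I^{\,\ell}=1+\ell N$ is not scalar. This contradicts (4).

*Case 3: $\ell\ne0$ in $R'$ and $|\kappa|\ge4$.* Choose a basis in which $S$ contains $1+cN$ for all $c\in\kappa$, where $N=E_{12}$ is a matrix unit. For each $c\in\kappa^*$ choose a lift in the image of $\Gamma_v$,
$$g_c=1+\tilde cN+\ell X_c\in \mathrm{GL}_m(R').$$
Here $\tilde c$ lifts $c$, and $X_c$ is a matrix over $E$.

If $\ell\ge5$, then $g_1^\ell=1+\ell N$, contradicting (4).

Let $\ell\le3$. We have $g_1g_c-g_cg_1=\ell[N,X_c-cX_1]$. By (4), this bracket is a scalar multiple of an invertible matrix. Its rank is at most 2, so
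$$[N,X_c]=c[N,X_1].\tag{5}$$

If $\ell=3$, write $NX_cN=x_cN$. Then $g_c^3=1+3c(1+cx_c)N$, so (4) gives $x_c=-1/c$. Multiplying (5) by $N$ gives $x_c=cx_1$. Thus $c^2=1$ for every $c\in\kappa^*$, which is false.

If $\ell=2$, then $g_c^2=1+2c(N+[N,X_c])$. The matrix $N+[N,X_c]=N(1+X_c)+X_cN$ has rank at most 2 and is scalar by (4). So $[N,X_c]=N$ for all $c$. Now (5) gives $c=1$ for every $c\in\kappa^*$, which is false. ∎

For odd $d$ and a principal place $v$, let $\mathrm{SU}_v(\varpi^r)$ be the group of unitary maps of $H_v$ that have determinant 1 and are trivial modulo $\varpi^r$. Here $\varpi$ is a unit multiple of $\tau-1$ and is not a zero divisor. Also $R_v/\varpi=\mathbb Z/\ell^e$, and $\tau$ has order $\ell^e$ in $R_v$.

**Proposition 5.** *If $d$ is odd and $v$ is principal, then $\Gamma_v\supset \mathrm{SU}_v(\varpi)$.*

*Proof.* The form $h$ induces a perfect symmetric form on
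$$\bar H=H_v/\varpi H_v=\Big\{c\in(\mathbb Z/\ell^e)^{n-1}:\ \sum a_ic_i=0\Big\}.$$
Let $\mathrm{Sym}$ and $\mathrm{Skew}$ be the self-adjoint and skew-adjoint endomorphisms of $\bar H$. Let $\mathrm{Sym}_0$ be the elements of trace zero in $\mathrm{Sym}$.

If $1+\varpi^rX$ is unitary, then $X\bmod\varpi$ lies in $\mathrm{Sym}$ for odd $r$ and in $\mathrm{Skew}$ for even $r$. If the determinant is 1, its trace is zero.

By (1), $(T_{ij}-1)/(\tau-1)$ reduces to the map
$$X_{ij}(c)=(c_i-c_j)(a_j\xi_i-a_i\xi_j).$$
The choice of loops does not matter, since it does not change the $\xi_i$ modulo $\tau-1$.

These maps are linearly independent modulo $\ell$. Indeed, the same formulas kill $(1,\dots,1)$, which spans a complement to $\bar H$ because $\sum_{i<n}a_i=-a_n$ is a unit. A relation on $\bar H/\ell$ is therefore a relation on $\mathbb F_\ell^{n-1}$, and the off-diagonal entries show that it is trivial.

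The number of the $X_{ij}$ is $\binom{n-1}2=\binom{m+1}{2}$, the rank of $\mathrm{Sym}$. So they span $\mathrm{Sym}$, and the first layer of $\Gamma_v$ is all of $\mathrm{Sym}$.

Since $\ell$ is odd, $\bar H$ has an orthogonal basis. The adjoint $E_{ij}^*$ of a matrix unit is then a unit multiple of $E_{ji}$. For $i\neq j$ put $s_{ij}=E_{ij}+E_{ij}^*$ and $k_{ij}=E_{ij}-E_{ij}^*$. Then
$$[E_{ii}-E_{jj},s_{ij}]=2k_{ij},\qquad [E_{ii},k_{ij}]=s_{ij},\qquad [s_{ij},k_{ij}]=(\text{unit})\cdot(E_{ii}-E_{jj}).$$
So $[\mathrm{Sym},\mathrm{Sym}_0]=\mathrm{Skew}$ and $[\mathrm{Sym},\mathrm{Skew}]=\mathrm{Sym}_0$. By induction, products of commutators in $\Gamma_v$ fill every layer $r\ge2$ of the special unitary group. Hence $\Gamma_v\supset \mathrm{SU}_v(\varpi^2)$.

Finally let $g\in \mathrm{SU}_v(\varpi)$, and choose $\gamma\in\Gamma_v$ congruent to $g$ modulo $\varpi^2$. Then $\det\gamma=\tau^j\equiv1\bmod\varpi^2$. This forces $\ell^e\mid j$, so $\det\gamma=1$. Thus $g\gamma^{-1}\in \mathrm{SU}_v(\varpi^2)\subset\Gamma_v$. ∎

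## 5. Proofs of Theorems A and B

For a profinite group $\Gamma$, let $\Gamma^\infty$ be the smallest closed normal subgroup with prosolvable quotient. It is topologically perfect. A surjection $\Gamma\to\Lambda$ maps $\Gamma^\infty$ onto $\Lambda^\infty$.

**Lemma 6.** *Let $\Gamma\subset\prod_i\Gamma_i$ be a closed subgroup mapping onto each factor. Suppose each $\Gamma_i$ is either prosolvable, or has a finite quotient $Q_i$ with prosolvable kernel such that $Q_i'$ is nonabelian simple with trivial centralizer in $Q_i$. If the kernels of the maps $\Gamma\to Q_i$ are pairwise distinct, then $\Gamma^\infty=\prod_i\Gamma_i^\infty$.*

*Proof.* The prosolvable factors have $\Gamma_i^\infty=1$, so ignore them. For the others, $\Gamma_i^\infty$ is perfect and maps onto $Q_i'$ with prosolvable kernel. That kernel is therefore its only maximal open normal subgroup.

Let $M_i=\ker(\Gamma^\infty\to Q_i')$. The kernel of $\Gamma\to Q_i$ is the centralizer of $\Gamma^\infty/M_i$ in $\Gamma$. So the $M_i$ are pairwise distinct.

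Suppose $\Gamma^\infty$ maps onto $\prod_{i<j}\Gamma_i^\infty$ but not onto $\prod_{i\le j}\Gamma_i^\infty$. By Goursat's lemma, $\Gamma^\infty\to Q_j'$ factors through the first product. A nonabelian simple quotient of a finite product factors through one factor. So $M_j=M_i$ for some $i<j$, a contradiction. The lemma follows by induction and compactness. ∎

Now take totally ramified covers $C_1,\dots,C_r$ of pairwise coprime degrees. Let $\Gamma\subset\prod_j\Gamma_{C_j}$ be the closure of the image of $P$.

Distinct nonprincipal places of these covers have inequivalent data. Indeed, the order of $t_1$ determines the cover, and $t_1=\tau^{a_1}$ determines $\tau\bmod\mathfrak m$. By Theorem C, two places can give the same kernel of $\Gamma\to Q_{\mathbf t}$ only if both are sextic. We treat the sextic places as follows.

- If $n=5$, all the degrees are odd, because five odd numbers cannot sum to zero. A sextic place then has $\ell=2$ and $\tau$ of order 3. So there is at most one, which we call $v_0$. The group $\Gamma_{v_0}$ is prosolvable and pro-$\{2,3\}$.
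- If $n=6$, merge all the sextic places into one factor $\Gamma_*$, the image of $\Gamma$ in the product of their groups $\Gamma_v$. By Lemma 2, $\Gamma_*$ maps onto $G$ with prosolvable kernel.

With this convention, Lemma 6 gives
$$\Gamma^\infty=\prod_{\text{factors } i}\Gamma_i^\infty.\tag{6}$$

**Lemma 7.** *Let $\Sigma_C$ consist of the primes dividing $d$, together with 2 if $n=5$ and $3\mid d$. Then $\Gamma_C/\Gamma_C^\infty$ is a pro-$\Sigma_C$ group.*

*Proof.* By (6) for the single cover $C$, this group embeds in $\prod_i\Gamma_i/\Gamma_i^\infty$. So it suffices to check each factor. The claim is clear for principal places and for $v_0$.

Suppose $\Delta_{\mathbf t}\supset S_{\mathbf t}$ at $v$, with $S_{\mathbf t}$ perfect. If $\ell\nmid d$, then $\Gamma_v^\infty=\mathbf G(A)$ by Proposition 4, and the quotient embeds in $\langle\tau\rangle$. If $\ell\mid d$, the kernel of $\Gamma_v\to\Delta_{\mathbf t}$ is pro-$\ell$, and the order of $\Delta_{\mathbf t}/S_{\mathbf t}$ divides $d$.

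It remains to treat $\Gamma_*$ when $n=6$. At a sextic place, the order of $\tau\bmod\mathfrak m$ is $3$, $2$ or $6$ according as $\ell=2$, $\ell=3$ or $\ell\ge5$. If $6\nmid d$, there is at most one such place. It has $\ell\le3$, so the previous paragraph applies.

If $6\mid d$, then at each sextic place the kernel of $\Gamma_v\to G$ is pro-$\Sigma_C$. This is clear when $\ell\mid d$. When $\ell\nmid d$, the $t_i$ all equal one root of $X^2-X+1$ in $R_{\mathfrak m}$ itself. Then $\Gamma_v$ is a quotient of $G_{32}$ by the proof of Lemma 2, and the kernel has order dividing 6. So the kernel of $\Gamma_*\to G$ is pro-$\Sigma_C$, and it maps onto $\Gamma_*/\Gamma_*^\infty$. ∎

**Proof of Theorem A.** The sets $\Sigma_{C_j}$ are disjoint. By Lemma 7,
$$\Gamma\longrightarrow\prod_j\Gamma_{C_j}/\Gamma_{C_j}^\infty\quad\text{is surjective.}\tag{7}$$

Suppose at most one cover has a sextic place. Then (6) gives $\Gamma^\infty=\prod_j\Gamma_{C_j}^\infty$. With (7) this gives $\Gamma=\prod_j\Gamma_{C_j}$, which is linear disjointness.

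Suppose two covers have sextic places. Then $n=6$. The orders of $\tau$ at these places lie in $\{2,3,6\}$ and are coprime for different covers. So there are exactly two such places: one over 3 on a cover $C_1$ of even degree, and one over 2 on a cover $C_2$ with $3\mid d_2$. This happens exactly in case $(*)$.

Both places are regular, since $3\nmid d_1$ and $2\nmid d_2$. By Proposition 4, $\Gamma_*^\infty$ is a subdirect product of $\mathrm{Sp}_4(\mathbb Z_3)$ and the unramified group $\mathbf G(\mathbb Z_2)=\mathrm{SU}_4(\mathbb Z_2)$. By Goursat's lemma it is a fibre product over a common quotient $Q$. By Lemma 2, $Q$ maps onto $G$ compatibly with both factors.

We claim $Q=G$. The kernel of $Q\to G$ is the image of $\mathbf G(\mathfrak n)$, so it is pro-2. Hence the pro-3 congruence subgroup of $\mathrm{Sp}_4(\mathbb Z_3)$ maps trivially to $Q$. So $Q$ is a quotient of $\mathrm{Sp}_4(3)$, and the kernel of $Q\to G$ is central. Since $\mathbf G(\mathfrak n)$ is the closure of $[\mathbf G(\mathbb Z_2),\mathbf G(\mathfrak n)]$, this kernel is trivial.

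By (6), $\Gamma^\infty$ consists of all elements of $\prod_j\Gamma_{C_j}^\infty$ whose first two coordinates agree in $G$. By (7), $\Gamma$ consists of all elements of $\prod_j\Gamma_{C_j}$ whose first two coordinates agree in $G$. This is the assertion in case $(*)$. ∎

**Proof of Theorem B.** Let $U$ be the group in the statement. By (2), $\Gamma_C\subset U$. The determinant maps $\Gamma_C$ onto $\langle\tau\rangle$, because
$$2a_1=(a_1+a_2)+(a_1+a_3)-(a_2+a_3)$$
is a unit modulo $d$. It suffices to show that the kernels $\Gamma^1\subset U^1$ of the determinant agree.

Since $d$ is odd, all nonprincipal places are regular, and at most one is sextic. By (6) and Proposition 4,
$$U^1=\Gamma_C^\infty\times F\times\prod_{v\text{ principal}}\mathrm{SU}_v(\varpi).$$
Here $F$ is the group $\mathbf G(A)$ at $v_0$ if $v_0$ exists, and $F=1$ otherwise. The group $\Gamma^1$ contains $\Gamma_C^\infty$.

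Let $v$ be the principal place over $\ell$, and let $g\in \mathrm{SU}_v(\varpi)$. By Proposition 5, $g$ lifts to $\Gamma_C$. The pro-$\ell$ part of a lift is again a lift. Its determinant is an element of $\ell$-power order in $\langle\tau\rangle$ that is trivial in $R_v$, so it is 1. Thus $\Gamma^1$ maps onto each $\mathrm{SU}_v(\varpi)$. These are pro-$\ell$ groups for distinct odd primes, so $\Gamma^1$ maps onto their product.

The group $F$, if nontrivial, maps onto $\mathrm{SU}_3(2)=3^{1+2}\rtimes Q_8$ with pro-2 kernel. So it has no nontrivial quotient of odd order. The image of $\Gamma^1$ in $F$ is normal and contains all $d$-th powers, by Proposition 4. Hence it is $F$.

By Goursat's lemma, $\Gamma^1$ maps onto $F\times\prod_v\mathrm{SU}_v(\varpi)$. Therefore $\Gamma^1=U^1$. ∎

## 6. The corollaries

**Proof of Corollary 1.** Fields of moduli lie in fields of definition. So the function fields of the two level covers lie in the torsion fields of the two curves over $K$. By Theorem A, their intersection lies in $K$ if $n>6$, and in $\mathcal E$ if $n=6$.

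The intersection is algebraic over $k(M_{0,n}/S_n)$, and $K$ is purely transcendental over $k(M_{0,n})$. It therefore lies in $k(M_{0,n})$ if $n>6$. If $n=6$, it lies in the function field of the ordered version of Elkies's cover. When 6 divides both levels, both level covers dominate that cover [E, §§1–2]. ∎

**Proof of Corollary 2.** Let $\Lambda\subset \mathrm{Sp}(H)$ be the group defined by the three conditions, and let $\Lambda_0\subset\Lambda$ be the monodromy group. By Theorem B, $\Lambda_0$ is dense in $\Lambda$ for the congruence topology, and its Zariski closure contains $\mathrm{SU}(H\otimes\mathbb Q,h)$. There are $n-1\ge2d+1$ finite branch points, so $\Lambda_0$ is arithmetic by [Ve, Theorem 1]. Hence it has finite index in $\Lambda$.

The group $\mathrm{SU}(H\otimes\mathbb Q,h)$ is a product of special unitary groups over totally real fields. At each real place the signature is $(\sum\mu_i-1,\ \sum(1-\mu_i)-1)$ for some $\mu_1,\dots,\mu_n\in[1/d,\,1-1/d]$ [DM, §2]. Both entries are at least 2. So each factor has real rank at least 2, and it is isotropic by the Hasse–Minkowski theorem.

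For such groups the congruence kernel is central [R], and so is dual to the metaplectic kernel. The metaplectic kernel is trivial when the group of points at some real place is not topologically simply connected [PR]. This applies to every indefinite special unitary group.

Thus $\Lambda_0$ is open in $\Lambda$ for the congruence topology. It is also dense, so $\Lambda_0=\Lambda$. ∎
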